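\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RNu}{\mathbb{R}^{N+1}}
\newcommand{\elle}{\mathcal{L}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Wiener--Landis criterion]{A short proof of the Wiener--Landis criterion\\ for Kolmogorov-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the boundary regularity criterion of Kogoj, Lanconelli and Tralli for homogeneous Kolmogorov-type operators. Besides standard potential theory, it uses only a variance inequality for Gaussian measures and a comparison with one explicit solution. It works for all levels of the fundamental solution that grow at least geometrically. Hence it also yields, for these operators, the test of Evans--Gariepy type recently obtained by Garofalo.
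\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The purpose of this note is to give a short proof of the Wiener--Landis criterion of Kogoj, Lanconelli and Tralli \cite{KLT}. The criterion concerns the operators
\begin{equation}\label{KFP}
\elle=\operatorname{div}(A\nabla)+\langle Bx,\nabla\rangle-\partial_t,\qquad z=(x,t)\in\RNu,
\end{equation}
where $A$ and $B$ are constant real $N\times N$ matrices and $A=A^T\ge0$. Set
$$E(s)=\exp(-sB),\qquad C(t)=\int_0^tE(s)AE^T(s)\,ds .$$
As in \cite{KLT}, there are two standing hypotheses: $C(t)>0$ for all $t>0$ (the Kalman condition), and $\elle$ is homogeneous of degree two under a group of dilations.

Given a bounded open set $\Omega\subset\RNu$ and $f\in C(\partial\Omega)$, let $H^\Omega_f$ be the Perron--Wiener--Brelot--Bauer solution of
$$\elle u=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=f .$$
One says that $z_0\in\partial\Omega$ is \emph{$\elle$-regular} when $H_f^\Omega(z)\to f(z_0)$ as $z\to z_0$, whatever $f$ is. We write $\Gamma$ for the fundamental solution of $\elle$, and $V_F$ and $\capp(F)$ for the equilibrium potential and the capacity of a compact set $F$ (see Sections \ref{structure} and \ref{recalls}). Fix $\lambda\in\,]0,1[$ and a sequence of levels such that
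\begin{equation}\label{levels}
0<a_k\le\lambda\,a_{k+1}\qquad(k\ge1),
\end{equation}
and consider the compact sets
$$\Omega_k^c(z_0)=\{z\in\RNu\setminus\Omega:\ a_k\le\Gamma(z_0,z)\le a_{k+1}\}\cup\{z_0\}.$$

\begin{theorem}\label{iff}
Let $\Omega\subset\RNu$ be bounded and open, and let \eqref{levels} hold. A point $z_0\in\partial\Omega$ is $\elle$-regular if and only if
\begin{equation}\label{series}
\sum_{k=1}^\infty V_{\Omega_k^c(z_0)}(z_0)=+\infty .
\end{equation}
\end{theorem}

The levels $a_k=\lambda^{-k\log k}$ satisfy \eqref{levels}, because $(k+1)\log(k+1)-k\log k\ge2\log2>1$. With this choice, Theorem \ref{iff} is exactly \cite[Theorem 1.1]{KLT}. Geometric levels are allowed too, and they give the following test.

\begin{corollary}\label{wiener}
Let $a_k=\lambda^{-k}$. Then $z_0\in\partial\Omega$ is $\elle$-regular if and only if
$$\sum_{k=1}^\infty\lambda^{-k}\capp(\Omega_k^c(z_0))=+\infty .$$
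\end{corollary}

Some comments on earlier work are in order. Tests by series of potentials go back to Landis \cite{La} for the heat equation and to Scornazzani \cite{Sc} for a Kolmogorov equation in $\R^3$. The proof in \cite{KLT} passes to a sparse family of the sets $\Omega_k^c(z_0)$, removes a summable part from each, and bounds the ratio $\Gamma(z,\zeta)/\Gamma(z_0,\zeta)$ uniformly between the remaining pieces. The factor $\log k$ is needed there. That scheme was carried over to other operators in \cite{TU,MPP}.

For the heat equation, Corollary \ref{wiener} is the theorem of Evans and Gariepy \cite{EG}. Uchiyama \cite{U} proved it probabilistically, and Kim \cite{Kim} has recently given a short proof; see also \cite{JKL}. For the operators \eqref{KFP}, even without homogeneity, it is due to Garofalo \cite{G}, and Theorem \ref{iff} can be deduced from his result by subadditivity. So what we claim as new is the proof, not the statements. The arguments in \cite{EG,Kim,JKL,G} all rest on a strong Harnack inequality on the superlevel sets of $\Gamma$. In \cite{G} this is derived from the intrinsic Harnack inequality and a corrected barrier, and is then combined with mean value formulas.

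Our proof needs no Harnack inequality, mean value formula, ratio estimate or sparse subfamily. We cut an equilibrium potential $u$ along time slabs. In each slab, the influence of the earlier slabs is controlled by the Gaussian variance of $u$ on the bottom hyperplane, and a one-line recursion shows that these variances are summable. Inside a slab, the levels of $\Gamma$ are separated by the solution $(t_0-t)^{-Q}/\Gamma(z_0,z)$, where $Q$ is the spatial homogeneous dimension.

Several ingredients are borrowed. Lemma \ref{variance} is a case of Gebelein's inequality \cite{Geb}, proved by the familiar projection argument for sums of independent variables (compare \cite{DKS}). The solution in Lemma \ref{barrier} is a mixture of exponentials in the manner of Robbins and Siegmund \cite{RS}; other barriers made from $\Gamma(z_0,\cdot)$ occur in \cite{EG,Kim,G}. Time slabs are classical in this subject (see \cite{LTU,JKL} and the references there). Bounding a capacity by the Riesz mass of a larger superlevel set, and then summing over the levels, is the method of \cite{EG} and \cite[Section 2.2]{Kim}. The easy half of Theorem \ref{iff} is proved as in \cite{L73,KLT}.

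Sections \ref{structure} and \ref{recalls} contain the background on $\elle$ and its potential theory. Section \ref{estimates} contains the two lemmas just mentioned. Necessity and sufficiency of \eqref{series} are proved in Sections \ref{necessity} and \ref{sufficiency}, and Corollary \ref{wiener} in Section \ref{test}.

\section{Structure of $\elle$ and of its fundamental solution}\label{structure}

We take the following facts from \cite{LP}. The operator $\elle$ is left invariant for the group law $(x,t)\circ(\xi,\tau)=(\xi+E(\tau)x,t+\tau)$. We therefore assume from now on that $z_0=0$, and write $\Omega_k^c=\Omega_k^c(0)$. In a suitable basis, the dilations are the automorphisms
$$\delta_r(x,t)=(D_rx,r^2t),\qquad D_r=\operatorname{diag}(rI_{p_0},r^3I_{p_1},\dots,r^{2m+1}I_{p_m}).$$
The number $Q$ is defined by $\det D_r=r^Q$. One has $\det E(s)=1$ and
\begin{equation}\label{scaling}
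C(rt)=D_{\sqrt r}\,C(t)\,D_{\sqrt r},\qquad\text{so that}\quad\det C(t)=t^Q\det C(1)\qquad(r,t>0).
\end{equation}
For a positive definite matrix $M$, let
$$\Phi_M(y)=(4\pi)^{-N/2}(\det M)^{-1/2}\exp\big(-\tfrac14\langle M^{-1}y,y\rangle\big)$$
be the centered Gaussian density with covariance $2M$. Thus $\Phi_M*\Phi_{M'}=\Phi_{M+M'}$. The fundamental solution is
$$\Gamma((x,t),(\xi,\tau))=\Phi_{C(t-\tau)}\big(x-E(t-\tau)\xi\big)\quad\text{if }t>\tau,$$
and it vanishes if $t\le\tau$.

We shall mostly use the coordinates $s=-t$, $y=E(s)x$, and we denote the corresponding point by $[y,s]$. Since $E(s)C(\sigma-s)E^T(s)=C(\sigma)-C(s)$, in these coordinates
\begin{equation}\label{kernel}
\Gamma([y,s],[\eta,\sigma])=\Phi_{C(\sigma)-C(s)}(y-\eta)\qquad\text{for }s<\sigma .
\end{equation}
Finally, put $g=\Gamma(0,\cdot)$. Then $g[y,s]=\Phi_{C(s)}(y)$ for $s>0$, and $g=0$ for $s\le0$. The function $g$ is lower semicontinuous, continuous off the origin, and $\delta_r$-homogeneous of degree $-Q$. In particular the sets $\{g\ge a\}\cup\{0\}$, $a>0$, are compact and shrink to the origin as $a\to\infty$.

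\section{Background from potential theory}\label{recalls}

All measures are nonnegative. The potential of $\mu$ is $\Gamma_\mu(z)=\int\Gamma(z,\zeta)\,d\mu(\zeta)$, so that $\Gamma_\mu(0)=\int g\,d\mu$. \emph{Superharmonic} means $\elle$-superharmonic. For a compact set $F$, let
\begin{align*}
\capp(F)&=\sup\{\mu(\RNu):\ \operatorname{supp}\mu\subset F,\ \Gamma_\mu\le1\},\\
W_F&=\inf\{v:\ v\ge0\text{ superharmonic in }\RNu,\ v\ge1\text{ on }F\},
\end{align*}
and let $V_F$ be the lower semicontinuous regularization of $W_F$. Let $\Cyl_\rho=\delta_\rho(\Cyl_1)$, where $\Cyl_1$ is the closed homogeneous unit cylinder centered at $0$, and let
$$G_\rho=\{(x,t)\in\Cyl_\rho\setminus\Omega:\ t\le0\}.$$

We use the following standard facts. They come from the theory of harmonic spaces \cite{CC} and its application to evolution operators \cite{L73,CL,LU,K}, and they are also the starting point of \cite{KLT}.
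\begin{itemize}
\item[(P1)] The potential of a finite measure is superharmonic. If the support is compact, the potential is $\elle$-harmonic off the support and vanishes at infinity. A superharmonic function in $\RNu\setminus F$ is nonnegative if its lower limits at $\partial F$ and at infinity are nonnegative.
\item[(P2)] $V_F\le W_F\le1$, $V_F=1$ in the interior of $F$, and $V_F=W_F$ outside $F$. If $F$ is covered by countably many compact sets $F_j$, then $V_F\le\sum_jV_{F_j}$.
\item[(P3)] $V_F=\Gamma_{\mu_F}$ for a measure $\mu_F$ supported in $F$, the equilibrium measure, whose mass is $\capp(F)<\infty$. Moreover, $\capp(\delta_rF)=r^Q\capp(F)$.
\item[(P4)] The point $0\in\partial\Omega$ is $\elle$-regular if and only if $\lim_{\rho\to0}V_{G_\rho}(0)>0$.
\end{itemize}
We record two immediate consequences.

\begin{lemma}\label{comparison}
{\rm(i)} Let $\nu$ be a Radon measure carried by a Borel set $X$, with $\Gamma_\nu\le c$ for a constant $c$. If $v\ge0$ is superharmonic in $\RNu$ and $v\ge c$ on $X$, then $\Gamma_\nu\le v$.

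{\rm(ii)} Let $F\subset\{t<0\}$ be compact and let $\nu$ be a finite measure carried by $\{t<0\}$. If $\Gamma_\nu\ge1$ on $F$, then $\capp(F)\le\nu(\RNu)$.
\end{lemma}

\begin{proof}
(i) By inner regularity we may assume that $X$ is compact. The inequality is clear on $X$. Outside $X$, apply (P1) to $v-\Gamma_\nu$.

(ii) We have $\Gamma_{\mu_F}\le W_F\le\Gamma_\nu$. Integrate over $\{t=0\}$, using that $\int\Gamma((x,0),\zeta)\,dx=1$ for $\zeta\in\{t<0\}$.
\end{proof}

\section{Two estimates}\label{estimates}

Since $C(t)\to0$ as $t\to0$, we can fix $\kappa\in\,]0,1[$ with $4C(\kappa)\le C(1)$. For $n\in\mathbb Z$, put
$$s_n=\kappa^n,\qquad S_n=\{s_{n+1}\le s<s_n\},\qquad d\gamma_n=\Phi_{C(s_n)}(y)\,dy .$$
By \eqref{scaling}, $4C(s_{n+1})\le C(s_n)$. We write $\Var_n$ for the variance with respect to the probability measure $\gamma_n$. For a bounded Borel function $f$ on $\R^N$, let
$$P_nf[y,s]=\big(\Phi_{C(s_n)-C(s)}*f\big)(y)\quad\text{if }s<s_n,\qquad P_nf[y,s]=0\quad\text{if }s\ge s_n .$$
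When $f\ge0$, \eqref{kernel} shows that $P_nf$ is the potential of the measure $f(y)\,dy$ on the hyperplane $\{s=s_n\}$. Note that $P_nf(0)=\int f\,d\gamma_n$.

\begin{lemma}\label{variance}
If $f$ is bounded and $\varphi=P_nf[\,\cdot\,,s_{n+1}]$, then $\Var_{n+1}(\varphi)\le\frac14\Var_n(f)$.
\end{lemma}

\begin{proof}
We may assume $\int f\,d\gamma_n=0$. As $C(s_n)-4C(s_{n+1})\ge0$, there are independent centered Gaussian vectors $Y_0,\dots,Y_4$ such that $Y_1,\dots,Y_4$ have law $\gamma_{n+1}$ and $Y=Y_0+\dots+Y_4$ has law $\gamma_n$. For $1\le i\le4$, the vector $Y-Y_i$ has density $\Phi_{C(s_n)-C(s_{n+1})}$, so $\EE[f(Y)\,|\,Y_i]=\varphi(Y_i)$. Hence the $\varphi(Y_i)$ are centered and independent, and $\EE[f(Y)\varphi(Y_i)]=\Var_{n+1}(\varphi)$. Therefore
\[
0\le\EE\Big(f(Y)-\sum_{i=1}^4\varphi(Y_i)\Big)^2=\Var_n(f)-4\Var_{n+1}(\varphi).\qedhere
\]
\end{proof}

\begin{lemma}\label{barrier}
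Let $a>0$, and let $\nu$ be a Radon measure carried by $\{0<s\le s_n\}\cap\{g\le a\}$, with $\Gamma_\nu\le2$. Then
$$\Gamma_\nu\le2\kappa^{-Q}\,a/g\qquad\text{in }S_n .$$
\end{lemma}

\begin{proof}
In the coordinates $[y,s]$ we have $\elle=\operatorname{div}_y(C'(s)\nabla_y)+\partial_s$. So $\elle$ annihilates the exponentials $e^{\langle\theta,y\rangle-\langle C(s)\theta,\theta\rangle}$, $\theta\in\R^N$, and, for $s>0$, also their integral
$$\int_{\R^N}e^{\langle\theta,y\rangle-\langle C(s)\theta,\theta\rangle}\,d\theta=\frac{2^{-N}}{g[y,s]\,\det C(s)} .$$
By \eqref{scaling}, $h=(s_n/s)^Q\,a/g$ is then $\elle$-harmonic in $\{s>0\}$. Since $g\le \mathrm{const}\cdot s^{-Q/2}$, we have $h\to\infty$ uniformly as $s\to0^+$. Thus $v=2\min\{h,1\}$, extended by $2$ to $\{s\le0\}$, is superharmonic in $\RNu$. It equals $2$ on the set carrying $\nu$. Lemma \ref{comparison}(i) gives $\Gamma_\nu\le v$, and $v\le2h\le2\kappa^{-Q}a/g$ in $S_n$.
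\end{proof}

\section{The condition is necessary}\label{necessity}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{iff}]
Suppose that the series in \eqref{series} converges. For every $j$, the set $G_\rho$ is covered by the compact set $F=G_\rho\cap\{g\le a_j\}$ and the sets $\Omega_k^c$, $k\ge j$. By (P3), $V_F(0)=\int g\,d\mu_F\le a_j\capp(\Cyl_\rho)$. Hence, by (P2),
$$V_{G_\rho}(0)\le a_j\,\rho^Q\capp(\Cyl_1)+\sum_{k\ge j}V_{\Omega_k^c}(0).$$
Let $\rho\to0$ and then $j\to\infty$. By (P4), the origin is not $\elle$-regular.
\end{proof}

\section{The condition is sufficient}\label{sufficiency}

Sufficiency comes from a single capacitary inequality.

\begin{proposition}\label{main}
If $K\subset\{t<0\}$ is compact and $V_K(0)<\frac14$, then
$$\int_0^\infty\capp\big(K\cap\{g\ge r\}\big)\,dr\le 320\,\kappa^{-Q}.$$
\end{proposition}

\begin{proof}
Since $W_K(0)=V_K(0)$, there is a superharmonic $v\ge0$ with $v\ge1$ on $K$ and $v(0)<\frac14$. The open set $\{2v>1\}\cap\{t<0\}$ contains a compact neighborhood $K'$ of $K$. Put $\mu=\mu_{K'}$ and $u=\Gamma_\mu=V_{K'}\le2v$. Then
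$$0\le u\le1,\qquad u=1\ \text{ on }K,\qquad u(0)\le\tfrac12 .$$

\emph{Step 1: the variances of $u$ are summable.} Let $\mu_n$ be the restriction of $\mu$ to $\{s_{n+1}<s\le s_n\}$, and set
$$u_n=\Gamma_{\mu_n},\qquad f_n=u[\,\cdot\,,s_n],\qquad b_n=\int f_n\,d\gamma_n,\qquad d_n=\Var_n(f_n).$$
By \eqref{kernel} and the convolution rule for Gaussians, the part of $\mu$ in $\{s>s_n\}$ has potential $P_nf_n$ in $\{s<s_n\}$. Hence $b_n=P_nf_n(0)\le u(0)\le\frac12$, and
\begin{equation}\label{split}
u=u_n+P_nf_n\qquad\text{in }S_n .
\end{equation}
By the same rule, $u_n[\,\cdot\,,s_{n+1}]$ has $\gamma_{n+1}$-mean $u_n(0)$. It takes values in $[0,1]$, so its variance is at most $u_n(0)$. Now \eqref{split} at $s=s_{n+1}$ and Lemma \ref{variance} give
$$d_{n+1}\le2u_n(0)+\tfrac12d_n .$$
As $\mu$ has compact support, $d_n=0$ for all sufficiently negative $n$. Since $\sum_nu_n(0)=u(0)$, summation yields $\sum_nd_n\le4u(0)$.

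\emph{Step 2: one measure for each slab.} Let $\nu_n$ be the sum of $\mu_n$ and of the measure $(f_n-b_n)^2\,dy$ on $\{s=s_n\}$. It is carried by $\{0<s\le s_n\}$, and
$$\Gamma_{\nu_n}=u_n+P_n\big((f_n-b_n)^2\big)\le2 .$$
The inequality $x\le\frac14+x^2$ gives $f_n\le\frac34+(f_n-b_n)^2$. So, by \eqref{split}, $u\le\frac34+\Gamma_{\nu_n}$ in $S_n$, whence
\begin{equation}\label{lower}
\Gamma_{\nu_n}\ge\tfrac14\qquad\text{on }K\cap S_n .
\end{equation}
Moreover, by Step 1, the measure $\nu=\sum_n\nu_n$ satisfies
\begin{equation}\label{mass}
\int g\,d\nu=\sum_n\big(u_n(0)+d_n\big)\le5u(0)\le\tfrac52 .
\end{equation}

\emph{Step 3: the low levels can be discarded.} Let $\varepsilon=\kappa^Q/16$ and $r>0$. By Lemma \ref{barrier}, the restriction of $\nu_n$ to $\{g\le\varepsilon r\}$ has potential at most $\frac18$ on $S_n\cap\{g\ge r\}$. By \eqref{lower}, the restriction of $\nu_n$ to $\{g>\varepsilon r\}$ then has potential at least $\frac18$ on $K\cap S_n\cap\{g\ge r\}$. The slabs $S_n$ cover $K$. Hence the restriction of $\nu$ to $\{g>\varepsilon r\}$, which is finite by \eqref{mass}, has potential at least $\frac18$ on $K\cap\{g\ge r\}$. Lemma \ref{comparison}(ii) gives
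$$\capp\big(K\cap\{g\ge r\}\big)\le8\,\nu(\{g>\varepsilon r\}).$$
The integral in $r$ of the right-hand side is $8\varepsilon^{-1}\int g\,d\nu\le320\,\kappa^{-Q}$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{iff}]
Suppose that the origin is not $\elle$-regular. By (P4), there is $\rho>0$ with $V_{G_\rho}(0)<\frac14$. Choose $k_0\ge2$ such that $\Omega_k^c\subset G_\rho$ for $k\ge k_0$. For $\tau>0$, let
$$K=G_\rho\cap\{t\le-\tau\},\qquad c(r)=\capp\big(K\cap\{g\ge r\}\big).$$
The function $c$ is nonincreasing, and Proposition \ref{main} applies to $K$.

For $k\ge k_0$, let $\omega_k$ be the restriction to $\{t\le-\tau\}$ of the equilibrium measure of $\Omega_k^c$. It is carried by $K\cap\{a_k\le g\le a_{k+1}\}$, and its potential is at most $1$. By the definition of capacity, $\omega_k(\{g\ge r\})\le c(\max\{r,a_k\})$. Since $a_k-a_{k-1}\ge(1-\lambda)a_k$, we get
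$$\int g\,d\omega_k=\int_0^{a_{k+1}}\omega_k(\{g\ge r\})\,dr\le a_kc(a_k)+\int_{a_k}^{a_{k+1}}c(r)\,dr\le\frac1{1-\lambda}\int_{a_{k-1}}^{a_{k+1}}c(r)\,dr .$$
Thus $\sum_{k\ge k_0}\int g\,d\omega_k\le640\,\kappa^{-Q}/(1-\lambda)$, a bound independent of $\tau$. As $\tau\downarrow0$, the integral $\int g\,d\omega_k$ increases to $V_{\Omega_k^c}(0)$, because $g=0$ on $\{t\ge0\}$. The terms with $k<k_0$ are at most $1$, so the series in \eqref{series} converges.
\end{proof}

\section{The Wiener-type test}\label{test}

\begin{proof}[Proof of Corollary \ref{wiener}]
The equilibrium measure of $\Omega_k^c$ has no atom at the origin, since its potential is bounded and $\Gamma(\cdot,0)$ is not. It is therefore carried by $\{a_k\le g\le a_{k+1}\}$, and (P3) gives
\begin{equation}\label{twosided}
a_k\capp(\Omega_k^c)\le V_{\Omega_k^c}(0)\le a_{k+1}\capp(\Omega_k^c).
\end{equation}
For $a_k=\lambda^{-k}$ the two bounds differ by the constant factor $\lambda^{-1}$, and Theorem \ref{iff} applies.
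\end{proof}

For $a_k=\lambda^{-k\log k}$, Theorem \ref{iff} and \eqref{twosided} give the two one-sided tests of \cite[Corollary 1.2]{KLT}.

\begin{thebibliography}{99}

\bibitem{CL} C. Cinti and E. Lanconelli, \emph{Riesz and Poisson--Jensen representation formulas for a class of ultraparabolic operators on Lie groups}, Potential Anal. \textbf{30} (2009), 179--200.

\bibitem{CC} C. Constantinescu and A. Cornea, \emph{Potential theory on harmonic spaces}, Springer, 1972.

\bibitem{DKS} A. Dembo, A. Kagan and L. A. Shepp, \emph{Remarks on the maximum correlation coefficient}, Bernoulli \textbf{7} (2001), 343--350.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Wiener's criterion for the heat equation}, Arch. Rational Mech. Anal. \textbf{78} (1982), 293--314.

\bibitem{G} N. Garofalo, \emph{Wiener's criterion for generalized Kolmogorov equations}, arXiv:2611.35592.

\bibitem{Geb} H. Gebelein, \emph{Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung}, Z. Angew. Math. Mech. \textbf{21} (1941), 364--379.

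\bibitem{JKL} P. Jung, S. Kim and S. Lee, \emph{Wiener-type criteria for parabolic equations with two-sided Gaussian bounds}, arXiv:2611.31788.

\bibitem{Kim} S. Kim, \emph{A quantitative Wiener criterion for the heat equation}, arXiv:2611.39691.

\bibitem{K} A. E. Kogoj, \emph{On the Dirichlet problem for hypoelliptic evolution equations: Perron--Wiener solution and a cone-type criterion}, arXiv:1606.07133.

\bibitem{KLT} A. E. Kogoj, E. Lanconelli and G. Tralli, \emph{Wiener--Landis criterion for Kolmogorov-type operators}, arXiv:1701.01073.

\bibitem{L73} E. Lanconelli, \emph{Sul problema di Dirichlet per l'equazione del calore}, Ann. Mat. Pura Appl. \textbf{97} (1973), 83--114.

\bibitem{LP} E. Lanconelli and S. Polidoro, \emph{On a class of hypoelliptic evolution operators}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{52} (1994), 29--63.

\bibitem{LTU} E. Lanconelli, G. Tralli and F. Uguzzoni, \emph{Wiener-type tests from a two-sided Gaussian bound}, arXiv:1504.00519.

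\bibitem{LU} E. Lanconelli and F. Uguzzoni, \emph{Potential analysis for a class of diffusion equations: a Gaussian bounds approach}, J. Differential Equations \textbf{248} (2010), 2329--2367.

\bibitem{La} E. M. Landis, \emph{Necessary and sufficient conditions for the regularity of a boundary point for the Dirichlet problem for the heat equation}, Dokl. Akad. Nauk SSSR \textbf{185} (1969), 517--520.

\bibitem{MPP} M. Manfredini, M. Piccinini and S. Polidoro, \emph{The Dirichlet problem for a family of totally degenerate differential operators}, arXiv:2106.12048.

\bibitem{RS} H. Robbins and D. Siegmund, \emph{Boundary crossing probabilities for the Wiener process and sample sums}, Ann. Math. Statist. \textbf{41} (1970), 1410--1429.

\bibitem{Sc} V. Scornazzani, \emph{The Dirichlet problem for the Kolmogorov operator}, Boll. Un. Mat. Ital. C (5) \textbf{18} (1981), 43--62.

\bibitem{TU} G. Tralli and F. Uguzzoni, \emph{A Wiener test \`a la Landis for evolutive H\"ormander operators}, arXiv:1903.04438.

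\bibitem{U} K. Uchiyama, \emph{A probabilistic proof and applications of Wiener's test for the heat operator}, Math. Ann. \textbf{283} (1989), 65--86.

\end{thebibliography}

\end{document}
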